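\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Integrality of exceptional surgeries]%
{A short proof that exceptional surgeries on alternating knots are integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ichihara's theorem that non-integral surgery on a hyperbolic alternating knot always yields a hyperbolic manifold. One Euler characteristic count in the checkerboard polyhedra handles all such knots.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$, with exterior $M$. A \textit{Dehn surgery} on $K$ fills $\partial M$ with a solid torus $V$. If a meridian of $V$ is attached to a curve running $p$ times meridionally and $q$ times longitudinally, we write $K(p/q)$ for the result. The surgery is \textit{trivial} if $q=0$ and \textit{integral} if $|q|=1$.

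When $K$ is hyperbolic, Thurston \cite{Th} proved that $K(p/q)$ is hyperbolic for all but finitely many $p/q$. The remaining surgeries are called \textit{exceptional}. We consider \textit{alternating} knots, those with a diagram along which over- and under-crossings alternate, and give a new proof of the following theorem of Ichihara \cite{I}.

\begin{Theorem}\label{Thm}
Let $K$ be a hyperbolic alternating knot in $S^3$. If $|q|\ge 2$, then $K(p/q)$ is hyperbolic. That is, every non-trivial exceptional surgery on $K$ is integral.
\end{Theorem}

The proof in \cite{I} applies a theorem of Lackenby \cite{L} to diagrams with at least five twists, and shows by tabulation that the other diagrams represent arborescent knots. These are treated by three further theories: the classification of surgeries on two-bridge knots by Brittenham and Wu \cite{BW}; Delman's unpublished laminations for Montesinos knots (see Wu's later account \cite{W2}), combined with work of Brittenham \cite{B}; and Wu's theorems on the remaining arborescent knots \cite{W1}. Ichihara and Masai \cite{IM} later classified all exceptional surgeries on alternating knots with the aid of a computer, taking Theorem~\ref{Thm} as an input.

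Our proof uses none of these results and does not divide the knots into families. It needs only geometrization, the basic properties of hyperbolic knots, and the checkerboard polyhedra. The method is that of combinatorial area, which goes back to Casson and was applied to alternating links by Lackenby \cite{L}. The new point is Lemma~\ref{lem4}, a sharp local estimate obtained by sharing the area of one kind of disc unequally. Section~3 compares it with earlier work.

\section{Proof of Theorem~\ref{Thm}}

Fix $K$ and $p/q$ as in the theorem, and put $N=K(p/q)=M\cup V$. We use two standard facts; see \cite[Chapter 1]{AFW}. The first is a consequence of Perelman's proof of the Geometrization Conjecture.
\begin{itemize}
\item[(G)] A closed orientable $3$-manifold is hyperbolic if its second homotopy group vanishes and its fundamental group is infinite and contains no $\mathbb Z^2$.
\item[(H)] A hyperbolic knot is prime and is not a torus knot. Every $\pi_1$-injective map of an annulus or a torus into $M$, sending the boundary to $\partial M$, is homotopic rel boundary into $\partial M$.
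\end{itemize}

We begin by choosing a diagram. We view it as a $4$-valent graph in $S^2$, with its faces checkerboard colored. A \textit{non-bigon edge} is an edge that borders no bigon. Two edges are \textit{consecutive} if one follows the other along $K$.

\begin{Lemma}\label{lem1}
The knot $K$ has an alternating diagram $D$ with the following properties.
\begin{itemize}
\item[(a)] The four faces at each crossing are distinct, and two faces share at most one edge.
\item[(b)] There are four non-bigon edges, no two of which are consecutive.
\end{itemize}
\end{Lemma}

\begin{proof}
Take an alternating diagram with the least number $c$ of crossings. If (a) failed, some circle would meet $D$ in two points and have crossings on both sides. Then $K$ would be a sum of two knots with smaller alternating diagrams. Since $K$ is prime, one of them would be $K$, a contradiction.

If $D$ has no bigon, its $c+2$ faces each have at least three edges, so $c\ge 6$. Taking every second edge along $K$ proves (b).

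Otherwise take a maximal row of bigons placed end to end. It does not close up, as $K$ is not a torus knot. Let $A,B$ be the faces along its two sides and $C,C'$ the faces at its ends. By maximality, $C$ and $C'$ are not bigons. They are distinct, since otherwise (a) would force $C$ to be a bigon. Hence the four edges leaving the row, which we name $AC$, $BC$, $AC'$, $BC'$ after the faces they separate, are distinct. Each of $A$ and $B$ borders $C$, $C'$ and a bigon, so these are non-bigon edges.

If two of them were consecutive at a crossing $w$, the faces at $w$ would be $A,B,C,C'$. Then $w$ is not an end of the row, and by (a) the edges $AC$ and $BC$ meet at $w$ as well as at an end of the row. This makes $C$ a bigon, a contradiction.
\end{proof}

We next recall the checkerboard polyhedra; see \cite{M} or \cite[Theorem 11.6]{Pu}. At each crossing there is a \textit{crossing arc} in $M$ joining the two strands. Each face $R$ of $D$ gives a disc in $M$, also called $R$. Its boundary alternates between crossing arcs and \textit{segments} in $\partial M$, with one segment alongside each edge of $R$. These discs cut $M$ into an upper ball $P_+$ and a lower ball $P_-$, with the following structure.
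\begin{itemize}
\item Each $\partial P_\pm$ is a copy of the diagram, in which the edges represent crossing arcs and each crossing is enlarged to a \textit{square} lying in $\partial M$.
\item The two segments alongside an edge $e$ form a meridian $\mu_e$ of $K$. The square of $P_+$ (resp.\ $P_-$) at a crossing lies between $\mu_e$ and $\mu_{e'}$, where $e,e'$ are the two edges passing over (resp.\ under) there.
\item Number the crossings of a face $R$ cyclically as $w_0,\dots,w_{m-1}$, so that the edge $w_iw_{i+1}$ passes over at $w_i$. Give $w_i$ the \textit{position} $i$ and the edge $w_iw_{i+1}$ the position $i+\frac12$, modulo $m$. Then position $x$ of $R$ in $P_+$ is glued to position $x+1$ of $R$ in $P_-$.
\end{itemize}

Let $S$ be a disc or a torus, and consider a map $g\colon (S,\partial S)\to(N,V)$, not necessarily an embedding. Suppose that $g(\partial S)\subset\operatorname{int}V$ and that $g$ is transverse to the $2$-complex formed by the faces and squares. The preimage of this complex is a graph, possibly together with some circles. Its vertices are $4$-valent over crossing arcs and $3$-valent over segments. An edge of this graph is a \textit{side} if it maps to a face, and a \textit{boundary arc} if it maps to a square. The preimage cuts $F=g^{-1}(M)$ into \textit{pieces}, each mapping to $P_+$ or $P_-$. We call $g$ \textit{normal} if the following hold.
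\begin{itemize}
\item[(N1)] No side or boundary arc has both ends on one segment or on one crossing arc, and no side joins a crossing arc to an adjacent segment of its face.
\item[(N2)] The boundary of each disc piece contains a vertex.
\item[(N3)] The boundary of each disc component of $g^{-1}(V)$, other than $S$ itself, maps to an essential curve in $\partial M$.
\end{itemize}

\begin{Lemma}\label{lem2}
Every map $(S,\partial S)\to(N,V)$ is homotopic, as a map of pairs, to a normal map.
\end{Lemma}

\begin{proof}
Among the transverse maps in the homotopy class, minimize lexicographically the numbers of components of $g^{-1}(V)$, of $4$-valent vertices, of $3$-valent vertices, and of circles without vertices.

A disc violating (N3) can be homotoped rel boundary into $\partial M$, because $\pi_2(V)=0$, and then pushed out of $V$. This lowers the first number.

The following moves do not raise the first number. If a side or boundary arc has both ends on one segment or crossing arc, push a neighborhood of it across that segment or crossing arc. This cancels its two end vertices, and changes $g^{-1}(V)$ only by an isotopy or by attaching a band. If a side joins a crossing arc to an adjacent segment, push it across their common corner into $V$. This removes a $4$-valent vertex and changes $g^{-1}(V)$ by an isotopy. Finally, a disc piece violating (N2) lies in a ball and has its boundary in a single face or square. Pushing it through that face or square removes a circle. Each move contradicts minimality.
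\end{proof}

From now on $g$ is normal. If a piece $\Delta$ has $k$ boundary arcs and has $j$ corners at $4$-valent vertices, we say that it has \textit{type} $(k,j)$, and define its \textit{area} by
\[
a(\Delta)=k+\tfrac{j}{2}-2\chi(\Delta).
\]
Counting vertices and edges gives the Gauss--Bonnet formula
\begin{equation}\label{GB}
\sum_\Delta a(\Delta)=-2\chi(F),
\end{equation}
and the same formula holds for each component of $F$.

We draw the boundary of a disc piece on $D$, as a closed curve that crosses $j$ edges and passes through $k$ crossings. By (N1), a side never joins an edge to itself, a crossing to itself, or a crossing to an incident edge. Also each boundary arc passes between two different faces at its crossing. We call the arc \textit{straight} if these faces are opposite, and a \textit{turn} if they are adjacent. A \textit{U-turn} is a boundary arc with both ends on the same $\mu_e$. In $P_+$ (resp.\ $P_-$), this means a turn between the two faces of an edge that passes over (resp.\ under) at that crossing.

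\begin{Lemma}\label{lem3}
A piece of type $(k,j)$ has area at least $k/3$, unless it is a disc of one of the following types.
\begin{itemize}
\item Type $(1,2)$, of area $0$. Its boundary arc is straight.
\item Type $(2,0)$, of area $0$. Either both boundary arcs are straight, or both are turns and lie at the two ends of the edge between its two faces.
\item Type $(2,1)$, of area $1/2$. One boundary arc is straight and one is a turn.
\end{itemize}
\end{Lemma}

\begin{proof}
If $a(\Delta)<k/3$, then $\Delta$ is a disc and $4k+3j<12$. The color of the face changes exactly at edges and turns, so $j$ plus the number of turns is even. This excludes types $(0,1)$ and $(0,3)$. Type $(0,0)$ violates (N2), and type $(1,0)$ violates (N1). In types $(0,2)$ and $(1,1)$ the curve visits just two faces, and these share only one edge, so (N1) fails again. The three listed types remain. Their descriptions follow from the same parity and from Lemma~\ref{lem1}(a).
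\end{proof}

We now share the area of each piece among its boundary arcs, and call the share of an arc its \textit{weight}. The shares are equal, except in a disc of type $(2,1)$, where we use the following rule:
\begin{quote}
If the turn is a U-turn, it receives $1/6$ and the straight arc $1/3$. Otherwise the turn receives $1/3$ and the straight arc $1/6$.
\end{quote}
Thus every weight is $0$, or $1/6$, or at least $1/3$. An arc of weight $0$ is called \textit{flat}.

Follow a component of $\partial F$ whose algebraic intersection number with a meridian is $d\neq0$, and fix an edge $e$. Group its vertices on $\mu_e$ into maximal runs, in which successive vertices are joined by U-turns. The signs of intersection with $\mu_e$ alternate along a run, so at least $|d|$ runs have an odd number of vertices. The boundary arcs incident to such a run form a \textit{passage over $e$}. A passage therefore consists of an even number of successive arcs, of which all but the first and last are U-turns. Distinct passages share no arc unless they are over consecutive edges.

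\begin{Lemma}\label{lem4}
Every passage over a non-bigon edge has total weight at least $1/3$.
\end{Lemma}

\begin{proof}
Suppose that a passage over a non-bigon edge $e$ has smaller weight. Then all its arcs are flat, except possibly one of weight $1/6$.

Consider two successive arcs $\alpha,\alpha'$ of the passage, in pieces $\Delta,\Delta'$. Their common vertex is an end of a side $\gamma$, which lies in a face $R$ bordering $e$. One of the arcs is flat. Reflecting in the sphere of the diagram if necessary, we may assume that $\Delta$ maps to $P_+$, that $\Delta'$ maps to $P_-$, and that $\alpha'$ is flat. Number the $m\ge3$ crossings of $R$ as above, with $e=w_0w_1$. Then $\alpha$ lies at $w_0$ and $\alpha'$ at $w_1$. The side $\gamma$ runs from position $0$ to some position $x$ in $\partial\Delta$, and from $1$ to $x+1$ in $\partial\Delta'$. By (N1), we can take $1\le x\le m-1$.

\begin{figure}[htb]
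\unitlength 1pt
\begin{picture}(200,70)
\thicklines
\put(10,35){\line(1,0){125}}
\put(145,35){\line(1,0){45}}
\put(60,0){\line(0,1){30}}
\put(60,40){\line(0,1){30}}
\put(140,0){\line(0,1){70}}
\put(96,56){$R$}
\put(95,8){$W$}
\put(28,8){$A$}
\put(162,8){$A'$}
\put(98,38){$e$}
\put(45,40){$w_0$}
\put(145,40){$w_1$}
\end{picture}
\caption{The faces around $e$.}\label{fig1}
\end{figure}

Let $W$ be the other face bordering $e$, and let $A,A'$ be the faces opposite $R$ at $w_0,w_1$; see Figure~\ref{fig1}. As $W$ is not a bigon, $A$ and $A'$ meet $W$ in different edges, so $A\ne A'$ by Lemma~\ref{lem1}(a). Likewise the faces opposite $W$ at $w_0$ and $w_1$ are different. Thus $R$ and $W$ are the only faces containing both $w_0$ and $w_1$. Lemma~\ref{lem3} now gives our first observation.
\begin{itemize}
\item[(i)] The arc $\alpha'$ is a U-turn if and only if $x=m-1$. If $\alpha$ is flat, then it is a U-turn if and only if $x=1$.
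\end{itemize}
Indeed, each condition on $x$ says that $\gamma$ joins $w_0$ to $w_1$ in the piece concerned. For a piece of area $0$, this happens exactly when it has type $(2,0)$ and its faces are $R$ and $W$.

Suppose instead that $1<x<m-1$. Then $\gamma$ does not join the two ends of an edge of $R$ in either piece, so neither $\alpha$ nor $\alpha'$ is a flat turn. If $x$ is a half-integer, let $X,X'$ be the faces across the edges of $R$ at positions $x,x+1$. Since $0<1<x<x+1<m$, the parts of $\partial\Delta$ and $\partial\Delta'$ outside $R$ are paths in a disc with interleaved endpoints, and so they meet. This gives our second observation.
\begin{itemize}
\item[(ii)] If $1<x<m-1$, then $\partial\Delta'$ goes straight through $w_1$ into $A'$. It returns to $R$ straight through $w_{x+1}$ if $x$ is an integer, and by way of $X'$ otherwise. Moreover, $\partial\Delta$ and $\partial\Delta'$ have a common crossing or a common face other than $R$.
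\end{itemize}

\textit{Case 1: the passage has two arcs.}
Neither is a U-turn, so $x\ne m-1$ by (i).

If $x=1$, then (i) shows that $\alpha$ has weight $1/6$. By the sharing rule, $\alpha$ is straight, and the other boundary arc of $\Delta$ is a turn at $w_1$ which is not a U-turn. Since $w_1w_2$ passes over at $w_1$, this turn joins $R$ to $W$. Hence $\partial\Delta$ crosses the edge between $A$ and $W$. That edge is incident to $w_0$, so the side in $A$ violates (N1).

Therefore $1<x<m-1$, and $\alpha$ is straight, whether its weight is $0$ or $1/6$. Outside $R$, the curve $\partial\Delta$ visits $A$ and at most one further face. That face has the color of $W$, and is $X$ if $x$ is a half-integer. As $A\neq A'$, and $X\ne X'$ when these are defined, the two curves have no common face other than $R$. Each crossing on $\partial\Delta$ lies on $A$ or has position $x$. A crossing on $\partial\Delta'$ has position $1$ or $x+1$, and it does not lie on $A$, because its two faces of that color are $R$ and $A'$. So there is no common crossing either. This contradicts (ii).

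\textit{Case 2: the passage has at least four arcs.}
Its second and third arcs are U-turns. They are not both flat, since (i) would then give $1=x=m-1$. So the passage contains a U-turn of weight $1/6$, which we take to be $\alpha$. Both its neighbors belong to the passage and are flat. As $\Delta$ has type $(2,1)$, we may choose the neighbor $\alpha'$ so that $\gamma$ ends on an edge. Then $x$ is a half-integer, and (ii) applies.

Outside $R$, the curve $\partial\Delta$ turns at $w_0$ into $W$, goes straight through a crossing $u$ into $X$, and crosses the edge at position $x$. The faces $W,X,X'$ are distinct, since they lie across distinct edges of $R$, and $A'$ has the other color. So (ii) forces $u=w_1$. Then $X$ is opposite $W$ at $w_1$, and the edge at position $x$ is $w_1w_2$. The side of $\Delta$ in $X$ thus joins $w_1$ to an incident edge, contrary to (N1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
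Let $g\colon(S,\partial S)\to(N,V)$ be a normal map whose image does not lie in $V$, and let $\delta$ be the number of disc components of $g^{-1}(V)$. By (N3), the boundary of each such disc represents a non-zero multiple of the slope $p/q$. It therefore makes at least $|q|\ge2$ passages over each of the four edges of Lemma~\ref{lem1}(b). These eight passages share no arcs, so by Lemma~\ref{lem4} their total weight is at least $8/3$. All areas are non-negative, so \eqref{GB} gives $-2\chi(F)\ge 8\delta/3$. Hence
\begin{equation}\label{chi}
\chi(S)=\chi(F)+\chi(g^{-1}(V))\le-\tfrac43\delta+\delta=-\tfrac13\delta\le0 .
\end{equation}

In particular $S$ is not a disc. By Lemma~\ref{lem2}, every map of a disc $(S,\partial S)\to(N,V)$ is therefore homotopic into $V$, that is, $\pi_2(N,V)=0$. The exact sequence of the pair shows that $\pi_2(N)=0$ and that $\pi_1(V)\cong\mathbb Z$ injects into $\pi_1(N)$.

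Suppose that $\pi_1(N)$ contains $\mathbb Z^2$. Then there is a $\pi_1$-injective normal map $g$ of a torus $S$, and it is not homotopic into $V$. By \eqref{chi}, $\delta=0$. Every component of $g^{-1}(V)$ thus has non-positive Euler characteristic, and by \eqref{GB} so does every component of $F$. These numbers sum to $0$. So either $F=S$, or $S$ is cut into annuli, which must be essential in $S$. By (H), each component of $F$ can be homotoped rel boundary into $\partial M$. This homotopes $g$ into $V$, a contradiction.

By (G), $N$ is hyperbolic.
\end{proof}

\section{Remarks}

\subsection{}
The closest earlier argument is Lackenby's \cite[Sections 4 and 5]{L}, from which we have taken the area of a singular normal disc, the idea of sharing it among boundary arcs, and the use of non-bigon edges. He defines the twist number $t(D)$ as half the number of non-bigon edges. Together with geometrization, his Theorem~5.1 shows that $K(p/q)$ is hyperbolic when $|q|\,t(D)>8$. For $|q|=2$ this leaves the diagrams with $t(D)\le4$, which account for the case analysis in \cite{I}. The device in observation (ii), that two curves glued along a face cross there and so must meet again, is also used in his work on volumes \cite{L2}.

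Menasco and Thistlethwaite \cite{MT} had earlier bounded the Euler characteristic of embedded essential surfaces in alternating knot exteriors. Their bound excludes non-integral reducible and toroidal surgeries. It does not apply to the singular discs and tori needed for small Seifert fibered spaces.

\subsection{}
Suppose that the diagram $D$ of Lemma~\ref{lem1} has $n$ non-bigon edges, no two of them consecutive. The proof above shows, without change, that $K(p/q)$ is hyperbolic whenever $n|q|>6$. Taking every second non-bigon edge along $K$ gives $n=t(D)$, so the condition $|q|\max\{4,t(D)\}>6$ suffices.

The constant $1/3$ in Lemma~\ref{lem4} cannot be increased. Indeed, the standard diagram of the pretzel knot $P(3,3,3)$ has $n=6$, and a larger constant would make all its non-trivial surgeries hyperbolic. But this knot has genus one, so its $0$-surgery is exceptional.

\end{document}
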